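\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\pspace}{\mathsf{PSPACE}}
\newcommand{\iu}{\mathrm{i}}

\title{Short Proofs of the Robustness Theorems for the\\ Skolem, Positivity and Ultimate Positivity Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The robust Skolem and positivity problems ask whether a linear recurrence avoids zero, or negative values, from all initial configurations in a ball. Akshay, Bazille, Genest and Vahanwala proved that these problems are Diophantine hard when the ball is prescribed, and decidable when its radius may be chosen freely. They also classified the robust variants of ultimate positivity.

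We give short proofs of all these results. The hardness statements follow together from one elementary inequality about a ball tangent to a hyperplane. The algorithms follow from a compactness argument about the linear forms that compute the terms of the sequence. We obtain two small improvements along the way: hardness holds for balls with a rational centre, and the $\pspace$ bounds at bounded order hold for algebraic centres.
\end{abstract}

\section{Introduction}

A linear recurrence relation $u_{n+\kappa}=\sum_{j<\kappa}a_ju_{n+j}$, together with an initial configuration $(u_0,\dots,u_{\kappa-1})$, determines a sequence. The Skolem problem asks whether this sequence has a zero, the positivity problem whether all its terms are non-negative, and the ultimate positivity problem whether all but finitely many are. None of the three is known to be decidable. Ouaknine and Worrell \cite{OWlow} showed that deciding either of the last two at order 6 would allow one to compute Diophantine constants of certain transcendental numbers, a task beyond current methods.

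Akshay, Bazille, Genest and Vahanwala \cite{ABGV} replaced the initial configuration by a Euclidean ball, and required the sequence to behave well from every point of it. Their two main theorems say the following.
\begin{itemize}
\item If the ball is part of the input, the problems are hard in the sense of \cite{OWlow}, already at order 6. The one exception is non-uniform ultimate positivity for open balls, which is in $\pspace$.
\item If only the centre is given, and one asks whether some radius works, the problems are decidable at every order.
\end{itemize}
In this article we reprove both theorems in full (Theorems~\ref{th.hard} and~\ref{th.dec}), without using any lemma of \cite{ABGV}.

The main simplification is in the hardness proof. The argument of \cite{ABGV} describes a cone in the space of coefficients of the closed-form solution, and places a ball against this cone. It then estimates the sequence on that ball, discards an initial segment of the sequence, maps the ball to an ellipsoid in the input space, and inscribes a second ball in the ellipsoid. Further lemmas transfer the result to open balls and to the Skolem problem. We write down the balls directly in the input space. One inequality (Lemma~\ref{l.tangent}) controls them at every step, and the same two balls serve for all the problems. The cone, the ellipsoid, the discarded segment and the transfer lemmas are no longer needed.

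For decidability we use the same standard number-theoretic and logical tools as \cite{ABGV}, so the gain is more modest. The study of the cone and its surface, and the separate case analyses for each problem, are replaced by one compactness argument (Proposition~\ref{p.criteria}).

\paragraph*{Related work.}
Several ingredients below are due to others. The two sequences that we use to detect good rational approximations, and the search procedure built on them, come from \cite[Section~5]{OWlow}. The idea of placing such a sequence on the surface of a ball is from \cite{ABGV}, as is the use of an intermediate value to reach the Skolem problem. The criteria of Proposition~\ref{p.criteria} are equivalent to those of \cite{ABGV}. Combining the theorems of Kronecker and Masser with the theory of the reals, and using repeated squaring inside formulas, follows \cite{OWlow,OWult}.

Vahanwala \cite{Vah} lowered the order to 5 for the hardness of robust positivity and robust uniform ultimate positivity. That theorem allows ellipsoids as neighbourhoods and algebraic recurrences, and does not cover the Skolem problem. D'Costa et al.\ \cite{DCosta} and Karimov \cite{Kar} used o-minimality to decide the existence of a safe radius for general semialgebraic targets. These decidability theorems do not include the $\pspace$ bounds considered here.

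\paragraph*{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:problems} states the problems and the two theorems. Section~\ref{sec:geom} constructs the balls, from which Section~\ref{sec:hard} deduces hardness. Section~\ref{sec:dec} gives the algorithms and can be read independently of Sections~\ref{sec:geom} and~\ref{sec:hard}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

We write $\vect y\cdot\vect c=\sum_j y_jc_j$, and $\|\cdot\|$ for the Euclidean norm. Balls have positive radius, and a ball is \emph{algebraic} if its centre and radius are. An algebraic number is represented by an integer polynomial and a rational disc isolating one of its roots. Root isolation, and a single arithmetic operation, modulus or comparison, take polynomial time in this representation (see \cite[Section~3]{OWlow}).

We use the following consequence of the Cauchy--Schwarz inequality.

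\begin{lem}
\label{l.range}
Let $\vect y\ne\vect 0$ be a real vector. The form $\vect e\mapsto\vect y\cdot\vect e$ maps the open (resp.\ closed) ball of centre $\vect c$ and radius $\psi$ onto the open (resp.\ closed) interval with endpoints $\vect y\cdot\vect c\pm\psi\|\vect y\|$.
\end{lem}

\subsection{Linear Recurrence Sequences}

A rational \emph{linear recurrence relation} (LRR) of order $\kappa$ is a relation $u_{n+\kappa}=\sum_{j<\kappa}a_ju_{n+j}$ with $a_j\in\mathbb Q$ and $a_0\neq0$. We write $u_n(\vect c)$ for the solution whose first $\kappa$ terms form the configuration $\vect c\in\mathbb R^\kappa$. Then
\[
u_n(\vect c)=\vect y_n\cdot\vect c,
\]
where $\vect y_n$ is the first row of the $n$th power of the companion matrix $\vect M$. As $a_0\ne0$, this matrix is invertible, so $\vect y_n\neq\vect 0$.

Let $\gamma_i$ be the distinct roots of the characteristic polynomial $X^\kappa-\sum_j a_jX^j$, and $m_i$ their multiplicities. The sequences $n^j\gamma_i^n$ with $0\le j<m_i$ form a basis of the solutions \cite{EPSW}. For any basis $f_1,\dots,f_\kappa$ of the solutions,
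\begin{equation}
\label{eq:basis}
\vect y_n=f_1(n)\,\vect w_1+\dots+f_\kappa(n)\,\vect w_\kappa
\qquad\text{with }\vect w_1,\dots,\vect w_\kappa\text{ linearly independent.}
\end{equation}
Indeed, let $A$ be the invertible matrix whose $i$th column lists the first $\kappa$ terms of $f_i$. The coordinates of the solution $u_n(\vect c)$ in this basis are the entries of $A^{-1}\vect c$, so we can take the $\vect w_i$ to be the rows of $A^{-1}$.

\subsection{Diophantine and Lagrange hardness}

Let $\mathcal T$ be the set of $\theta\in(-\frac12,\frac12]$ such that $e^{2\pi\iu\theta}=p+q\iu$ with $p,q$ non-zero rationals. Such a $\theta$ is specified by $p$ and $q$. It is irrational, since the only roots of unity in $\mathbb Q(\iu)$ are $\pm1$ and $\pm\iu$. Its \emph{Diophantine approximation type} and its \emph{Lagrange constant} are
\[
L(\theta)=\inf_{n\ge1}\ n\operatorname{dist}(n\theta,\mathbb Z),
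\qquad
L_\infty(\theta)=\liminf_{n\to\infty}\ n\operatorname{dist}(n\theta,\mathbb Z).
\]
By Dirichlet's approximation theorem, $0\le L(\theta)\le L_\infty(\theta)\le1$.

\begin{defi}
A problem is \emph{$\mathcal T$-Diophantine hard} (resp.\ \emph{$\mathcal T$-Lagrange hard}) if a decision procedure for it yields an algorithm that, given $\theta\in\mathcal T$ and a rational $\varepsilon>0$, computes $L(\theta)$ (resp.\ $L_\infty(\theta)$) with error less than $\varepsilon$.
\end{defi}

\section{Robust Skolem, Positivity and Ultimate Positivity}
\label{sec:problems}

\begin{defi}[\cite{ABGV}]
Given a rational LRR and a ball $\ball$, we say that $\ball$ satisfies
\begin{itemize}
\item \emph{robust Skolem} if $u_n(\vect e)\ne0$ for all $\vect e\in\ball$ and all $n$;
\item \emph{robust positivity} if $u_n(\vect e)\ge0$ for all $\vect e\in\ball$ and all $n$;
\item \emph{robust uniform ultimate positivity} if, for some $N$, we have $u_n(\vect e)\ge0$ for all $\vect e\in\ball$ and all $n>N$;
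\item \emph{robust non-uniform ultimate positivity} if each $\vect e\in\ball$ has $u_n(\vect e)\ge0$ for all but finitely many $n$.
\end{itemize}
The corresponding decision problems take the LRR and an algebraic ball as input. Their \emph{$\exists$-robust} variants take the LRR and an algebraic configuration $\vect c$, and ask whether some ball centred at $\vect c$ has the property.
\end{defi}

Since the radius can be halved, the $\exists$-robust variants are the same for open and closed balls.

\begin{thm}
\label{th.hard}
For rational LRRs of order $6$ and algebraic balls of rational radius:
\begin{enumerate}
\item robust positivity and robust Skolem are $\mathcal T$-Diophantine hard, both for open balls and for closed balls;
\item robust uniform ultimate positivity is $\mathcal T$-Lagrange hard, both for open balls and for closed balls;
\item robust non-uniform ultimate positivity is $\mathcal T$-Lagrange hard for closed balls.
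\end{enumerate}
The same holds for balls whose centre and squared radius are rational.
\end{thm}

\begin{thm}
\label{th.dec}
For rational LRRs and algebraic centres:
\begin{enumerate}
\item $\exists$-robust ultimate positivity, uniform or not, is in $\pspace$;
\item $\exists$-robust Skolem and $\exists$-robust positivity are decidable, and for each fixed $K$ they are in $\pspace$ for LRRs of order at most $K$;
\item robust non-uniform ultimate positivity is in $\pspace$ for open algebraic balls.
\end{enumerate}
\end{thm}

These are the two theorems of \cite[Section~3]{ABGV}, with two additions. The last sentence of Theorem~\ref{th.hard} covers rational centres, a case left open there. The $\pspace$ bound of Theorem~\ref{th.dec}(2) is stated there for rational centres only.

\section{Tangent balls for Diophantine hardness}
\label{sec:geom}

Fix $\theta\in\mathcal T$. Put $\varphi=2\pi\theta$ and, for $n\ge1$,
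\[
\alpha_n=\operatorname{dist}(n\varphi,2\pi\mathbb Z)\in(0,\pi),
\qquad x_n=n\alpha_n .
\]
Thus $2\pi L(\theta)=\inf x_n$ and $2\pi L_\infty(\theta)=\liminf x_n$.

We use the rational LRR of order 6 with characteristic polynomial $(X-1)^2(X^2-2pX+1)^2$, where $p=\cos\varphi$. In this section and the next we number the terms from 1, so a configuration lists $u_1,\dots,u_6$. This renaming does not affect any of the problems.

The six rational sequences $n$, $n\cos n\varphi$, $n\sin n\varphi$, $1$, $\cos n\varphi$, $\sin n\varphi$ form a basis of the solutions. By \eqref{eq:basis} we can compute linearly independent vectors $\vect w_1,\dots,\vect w_6\in\mathbb Q^6$ with
\[
\vect y_n=n(\vect w_1+\vect w_2\cos n\varphi+\vect w_3\sin n\varphi)+\vect w_4+\vect w_5\cos n\varphi+\vect w_6\sin n\varphi .
\]
Let $\vect g=\vect w_1+\vect w_2\ne\vect 0$, and let $C$ be an integer with $C\ge\sum_i\|\vect w_i\|$. Both $|\cos n\varphi-1|$ and $|\sin n\varphi|$ are at most $\alpha_n$, so
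\begin{equation}
\label{eq:close}
\|\vect y_n-n\vect g\|\le C(1+x_n)\qquad\text{for all }n\ge1 .
\end{equation}

\subsection{Intuition and the key inequality}

We will choose a configuration $\vect d$ at which $u_n$ has a positive margin of order $x_n^2/n$ whenever $x_n$ exceeds a given threshold. We then replace $\vect d$ by a ball that has $\vect d$ on its surface and inner normal $\vect g$ there. The next lemma shows that the resulting loss is quadratic in $\vect y_n-n\vect g$. By \eqref{eq:close}, it is again of order $x_n^2/n$, with a factor proportional to the radius. A small radius therefore preserves the margin at all steps at once.

\begin{lem}
\label{l.tangent}
Let $t>0$, and let $\vect e$ lie in the closed ball of centre $\vect d+t\vect g$ and radius $t\|\vect g\|$. Then, for all $n\ge1$,
\[
u_n(\vect e)\ \ge\ u_n(\vect d)-\frac{t}{2n}\,\|\vect y_n-n\vect g\|^2 .
\]
\end{lem}

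\begin{proof}
By Lemma~\ref{l.range}, $u_n(\vect e)\ge u_n(\vect d)-t\,(\|\vect y_n\|\,\|\vect g\|-\vect y_n\cdot\vect g)$. Moreover,
\[
2n\,(\|\vect y_n\|\,\|\vect g\|-\vect y_n\cdot\vect g)\le\|\vect y_n\|^2+n^2\|\vect g\|^2-2n\,\vect y_n\cdot\vect g=\|\vect y_n-n\vect g\|^2 . \qedhere
\]
\end{proof}

\subsection{Construction of the two balls}

Let $0<a<b$ be rationals, and let $\ell=(a+b)/2$. Let $\vect d^+,\vect d^-\in\mathbb Q^6$ be the configurations with
\[
u_n(\vect d^\pm)=2n(1-\cos n\varphi)\pm\ell\sin n\varphi .
\]
Choose an algebraic $t>0$ so small that
\begin{equation}
\label{eq:t}
t\,C^2\Bigl(1+\frac1b\Bigr)^2<\frac45\Bigl(1-\frac\ell b\Bigr).
\end{equation}
Let $\ball^\pm$ be the closed ball of centre $\vect c^\pm=\vect d^\pm+t\vect g$ and radius $t\|\vect g\|$. It has $\vect d^\pm$ on its surface. Taking $t$ to be a rational multiple of $1/\|\vect g\|$ makes the radius rational. Taking $t$ rational makes the centres and the squared radius rational.

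\begin{prop}
\label{p.balls}
One can compute $N\ge1$ such that, for every $n\ge1$:
\begin{enumerate}
\item if $x_n\ge b$, then $u_n(\vect e)>0$ for all $\vect e\in\ball^+\cup\ball^-$;
\item if $x_n\le a$ and $n\ge N$, then $u_n(\vect d^\sigma)<0<u_n(\vect c^\sigma)$ for some sign $\sigma\in\{+,-\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The smaller of $u_n(\vect d^+)$ and $u_n(\vect d^-)$ is
\[
h_n=2n(1-\cos\alpha_n)-\ell\sin\alpha_n .
\]

(1) For $0<\alpha<\pi$ we have
\[
\sin\alpha=\frac{1-\cos\alpha}{\tan(\alpha/2)}\le\frac{2(1-\cos\alpha)}{\alpha}
\qquad\text{and}\qquad
1-\cos\alpha\ge\frac{2\alpha^2}{\pi^2}\ge\frac{\alpha^2}5 .
\]
Hence $x_n\ge b$ gives
\[
h_n\ \ge\ 2n(1-\cos\alpha_n)\Bigl(1-\frac{\ell}{x_n}\Bigr)\ \ge\ \frac{x_n^2}{2n}\cdot\frac45\Bigl(1-\frac\ell b\Bigr).
\]
It also gives $1+x_n\le(1+1/b)\,x_n$. By Lemma~\ref{l.tangent}, \eqref{eq:close} and \eqref{eq:t}, every $\vect e\in\ball^+\cup\ball^-$ satisfies
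\[
u_n(\vect e)\ \ge\ \frac{x_n^2}{2n}\left[\frac45\Bigl(1-\frac\ell b\Bigr)-t\,C^2\Bigl(1+\frac1b\Bigr)^2\right]>0 .
\]

(2) Suppose $x_n\le a$, so that $\alpha_n\le a/n$. From $1-\cos\alpha\le\alpha^2/2$ and $\sin\alpha\ge\alpha-\alpha^3/6$ we get
\[
h_n\ \le\ \alpha_n\Bigl(a-\ell+\frac{\ell a^2}{6n^2}\Bigr).
\]
For both signs, $u_n(\vect d^\pm)\ge-\ell$ and \eqref{eq:close} give
\[
u_n(\vect c^\pm)=u_n(\vect d^\pm)+t\,\vect y_n\cdot\vect g\ \ge\ -\ell+t\|\vect g\|\bigl(n\|\vect g\|-C(1+a)\bigr).
\]
It suffices to take $N$ with $\ell a^2<6N^2(\ell-a)$ and $t\|\vect g\|\bigl(N\|\vect g\|-C(1+a)\bigr)>\ell$. Such an $N$ exists because $a<\ell$, and it can be found by search.
\end{proof}

\section{Proof of Theorem \ref{th.hard}}
\label{sec:hard}

Let $\xi=\inf x_n$ for item (1) of the theorem, and $\xi=\liminf x_n$ for items (2) and (3). It is enough to show that, given rationals $0<a<b$, we can output a true statement among ``$\xi\le b$'' and ``$\xi\ge a$''. Indeed, we know that $\xi\in[0,7]$. Taking for $a,b$ the trisection points of the current interval removes a third of it at each round, so we can approximate $\xi/2\pi$ to any precision.

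Given $a$ and $b$, we run the assumed decision procedure on $\ball^+$ and $\ball^-$. If the problem concerns open balls, we run it on their interiors.

\subsection{Case of robust positivity and robust Skolem}

Suppose that one of the answers is negative. By Proposition~\ref{p.balls}(1), some $n$ has $x_n<b$, so $\xi\le b$.

Suppose that both answers are positive. Then $x_n>a$ for all $n\ge N$. Otherwise, Proposition~\ref{p.balls}(2) shows that some $u_n$ takes both the value zero and a negative value on the open segment from $\vect d^\sigma$ to $\vect c^\sigma$. This segment lies in the interior of $\ball^\sigma$, which contradicts the answer for either problem and either kind of ball.

In this case we compute $\min_{1\le n\le N}x_n$ with error less than $(b-a)/2$. If the result is at most $\ell$, the minimum is less than $b$, so $\xi\le b$. Otherwise the minimum exceeds $a$, so $\xi\ge a$.

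\subsection{Case of robust ultimate positivity}

Suppose that one of the answers is negative. By Proposition~\ref{p.balls}(1), we have $x_n<b$ for infinitely many $n$, so $\xi\le b$.

Suppose that both answers are positive. Then $u_n(\vect d^\pm)\ge0$ for all large $n$. For closed balls this holds because $\vect d^\pm\in\ball^\pm$. For the uniform problem on open balls it follows from the continuity of each $u_n$. By Proposition~\ref{p.balls}(2), we have $x_n>a$ for all large $n$, so $\xi\ge a$.

This proves Theorem~\ref{th.hard}. \qed

\section{Proof of Theorem \ref{th.dec}}
\label{sec:dec}

We return to an arbitrary rational LRR, with terms numbered from 0. The plan is to rescale the vectors $\vect y_n$ so that they are bounded and stay away from $\vect 0$. Each problem then becomes a sign condition on their set $Y$ of limit points, together with finitely many terms of the sequence.

\subsection{Standard tools}

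For $\blam=(\lambda_1,\dots,\lambda_k)$ with all $|\lambda_i|=1$, write $\blam^n=(\lambda_1^n,\dots,\lambda_k^n)$ and
\begin{align*}
\Lambda&=\{\vect v\in\mathbb Z^k\mid\lambda_1^{v_1}\cdots\lambda_k^{v_k}=1\},\\
T&=\{\vect t\in\mathbb C^k\mid |t_1|=\dots=|t_k|=1\text{ and }t_1^{v_1}\cdots t_k^{v_k}=1\text{ for all }\vect v\in\Lambda\}.
\end{align*}
The set $T$ is compact and contains every $\blam^n$. In its definition, $\vect v$ may be restricted to a basis of $\Lambda$.

\begin{thm}[Kronecker; see {\cite[Chapter~III]{Cassels}} and {\cite[Section~3]{OWlow}}]
\label{th.kron}
Every point of $T$ is the limit of a subsequence of $(\blam^n)_n$.
\end{thm}

\begin{thm}[Masser \cite{Masser}; see {\cite[Section~3]{OWult}} for this form]
\label{th.masser}
Let the $\lambda_i$ be algebraic, with representations of total size $s$. Then $\Lambda$ has a basis whose entries have absolute value $s^{O(k^2)}$, and such a basis can be computed in space polynomial in $s$.
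\end{thm}

Formulas below are first-order formulas over the ordered field $\mathbb R$, with coefficients in binary and exponents in unary. A complex variable stands for two real ones. An algebraic number is defined by a quantifier-free formula of size polynomial in that of its representation.

\begin{thm}[Canny \cite{Canny}, Renegar \cite{Renegar}]
\label{th.reals}
The truth of existential sentences can be decided in polynomial space. Quantifiers can be eliminated effectively, and in polynomial time when the total number of variables is bounded.
\end{thm}

\subsection{The limit set and its relation with robustness}

By \eqref{eq:basis}, there are linearly independent vectors $\vect w_{ij}\in\mathbb C^\kappa$ with
\begin{equation}
\label{eq:exp}
\vect y_n=\sum_i\sum_{j<m_i}n^j\gamma_i^n\,\vect w_{ij}.
\end{equation}
Let $\rho=\max_i|\gamma_i|$, and let $m+1$ be the largest multiplicity of a root of modulus $\rho$. Number the roots so that $\gamma_1,\dots,\gamma_k$ are those of modulus $\rho$ and multiplicity $m+1$. Put $\lambda_i=\gamma_i/\rho$ for $i\le k$, let $T$ be as above, and define
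\[
\vect z_0=\vect y_0,\qquad
\vect z_n=\frac{\vect y_n}{n^m\rho^n}\quad(n\ge1),\qquad
W(\vect t)=\sum_{i\le k}t_i\,\vect w_{im},\qquad
Y=W(T).
\]
Note that $u_n(\vect e)$ has the same sign as $\vect z_n\cdot\vect e$. Let $\eta$ be the largest of the ratios $|\gamma_i|/\rho$ that are less than $1$, or $0$ if there is none. Put
\[
E=\frac{\kappa!}{(1-\eta)^{\kappa}}\sum_{i,j}\|\vect w_{ij}\| .
\]

\begin{lem}
\label{l.limit}
For $n\ge1$ we have $\|\vect z_n-W(\blam^n)\|\le E/n$. The set $Y$ is the set of limits of subsequences of $(\vect z_n)_n$, and it is a compact subset of $\mathbb R^\kappa\setminus\{\vect 0\}$. The norms $\|\vect z_n\|$ lie between two positive constants.
\end{lem}

\begin{proof}
Each $\vect w_{ij}$ that remains in $\vect z_n-W(\blam^n)$ has a coefficient of modulus $n^{j-m}(|\gamma_i|/\rho)^n$. If $|\gamma_i|=\rho$, then $j<m$, and this is at most $1/n$. Otherwise it is at most
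\[
n^{\kappa-1}\eta^n\le n^{\kappa-1}e^{-n(1-\eta)}\le\frac{\kappa!}{n(1-\eta)^\kappa},
\]
because $e^x\ge x^\kappa/\kappa!$ for $x\ge0$. This proves the estimate.

By the estimate, Theorem~\ref{th.kron} and the compactness of $T$, the sequence $(\vect z_n)_n$ is bounded and its set of subsequential limits is $Y$. In particular $Y$ is real and compact. It avoids $\vect 0$ because the $\vect w_{im}$ are linearly independent. Finally, $(\vect z_n)_n$ has no zero term and no subsequence tending to $\vect 0$, so $\inf_n\|\vect z_n\|>0$.
\end{proof}

\begin{prop}
\label{p.criteria}
Let $\vect c\in\mathbb R^\kappa$ and $\psi>0$.
\begin{enumerate}
\item The open ball $\ball$ of centre $\vect c$ and radius $\psi$ satisfies robust non-uniform ultimate positivity iff $\vect y\cdot\vect c\ge\psi\|\vect y\|$ for all $\vect y\in Y$.
\item $\exists$-robust ultimate positivity, uniform or not, holds at $\vect c$ iff $\vect y\cdot\vect c>0$ for all $\vect y\in Y$.
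\item $\exists$-robust positivity holds at $\vect c$ iff $\vect y\cdot\vect c>0$ for all $\vect y\in Y$ and $u_n(\vect c)>0$ for all $n$.
\item $\exists$-robust Skolem holds at $\vect c$ iff $\vect y\cdot\vect c\ne0$ for all $\vect y\in Y$ and $u_n(\vect c)\ne0$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose the condition holds, and let $\vect e\in\ball$. By Lemma~\ref{l.range}, $\vect y\cdot\vect e>0$ for all $\vect y\in Y$. So $\liminf\vect z_n\cdot\vect e=\min_{\vect y\in Y}\vect y\cdot\vect e>0$, and $u_n(\vect e)>0$ for all large $n$. If the condition fails, Lemma~\ref{l.range} gives $\vect y\in Y$ and $\vect e\in\ball$ with $\vect y\cdot\vect e<0$. Then $u_n(\vect e)<0$ for infinitely many $n$.

(2)--(4) By Lemma~\ref{l.range}, $u_n$ is non-negative on $\ball$ iff $\vect z_n\cdot\vect c\ge\psi\|\vect z_n\|$, and has no zero on $\ball$ iff $|\vect z_n\cdot\vect c|\ge\psi\|\vect z_n\|$. The norms $\|\vect z_n\|$ lie between positive constants. Hence the $\exists$-robust variants of uniform ultimate positivity, positivity and Skolem are respectively equivalent to
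\[
\liminf_n\ \vect z_n\cdot\vect c>0,\qquad
\inf_n\ \vect z_n\cdot\vect c>0,\qquad
\inf_n\ |\vect z_n\cdot\vect c|>0 .
\]
These are the stated conditions, because $Y$ and $Y\cup\{\vect z_n\mid n\ge0\}$ are compact, and the latter is the closure of $\{\vect z_n\mid n\ge0\}$. Finally, the uniform variant in (2) implies the non-uniform one, which implies the condition in (2) by (1).
\end{proof}

\subsection{Deciding the robust ultimate positivity problems}

\begin{lem}
\label{l.formula}
Existential formulas of polynomial size defining the set $Y$ and the number $E$ can be computed in polynomial space. For LRRs of bounded order, they can be written with a bounded number of variables.
\end{lem}

\begin{proof}
Compute the $\gamma_i$, their multiplicities, $\rho$, $\eta$ and the $\lambda_i$ in polynomial time, and a basis of $\Lambda$ by Theorem~\ref{th.masser}. Introduce variables for these algebraic numbers, for the $\vect w_{ij}$ and their norms, and for $\vect t$. The $\vect w_{ij}$ are the unique solution of the equations \eqref{eq:exp} for $0\le n<\kappa$, in which the $\vect y_n$ are the unit vectors. This defines $E$ and the map $W$.

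It remains to express $\vect t\in T$. We write $t_i^{-1}$ as $\overline{t_i}$, and evaluate $t_1^{v_1}\cdots t_k^{v_k}$ for each basis vector $\vect v$ by repeated squaring, with one new variable per multiplication. The entries of $\vect v$ have polynomially many bits, so the formula has polynomial size. When the order is bounded, the entries themselves are polynomially bounded, and we expand the products without new variables.
\end{proof}

By Lemma~\ref{l.formula}, the failure of condition (1) or (2) of Proposition~\ref{p.criteria} is expressed by an existential sentence of polynomial size. Theorem~\ref{th.reals} now gives items (3) and (1) of Theorem~\ref{th.dec}.

\subsection{Deciding $\exists$-robust positivity and $\exists$-robust Skolem}

We first test, in the same way, the condition on $Y$ in Proposition~\ref{p.criteria}(3) or (4), and reject if it fails. Otherwise $\nu=\min_{\vect y\in Y}|\vect y\cdot\vect c|$ is positive, and the formula
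\[
\exists\,\vect y\in Y:\quad 0\le x\,|\vect y\cdot\vect c|\le E\|\vect c\|
\]
in the free variable $x$ defines the interval $[0,E\|\vect c\|/\nu]$. Eliminate its quantifiers, and let $N$ be one more than the largest absolute value of a coefficient in the result. The right endpoint of the interval is a root of one of the non-zero integer polynomials in the result, since otherwise all their signs would be constant near it. By Cauchy's bound on roots, $E\|\vect c\|/\nu\le N$.

For $n>N$, Lemma~\ref{l.limit} gives
\[
|\vect z_n\cdot\vect c-W(\blam^n)\cdot\vect c|\ \le\ E\|\vect c\|/n\ <\ \nu\ \le\ |W(\blam^n)\cdot\vect c| .
\]
So $u_n(\vect c)$ is non-zero and has the sign of $W(\blam^n)\cdot\vect c$, where $W(\blam^n)\in Y$. The remaining condition of Proposition~\ref{p.criteria} therefore holds for all $n>N$. Checking it for $n\le N$ decides the problem.

Now let the order be at most $K$. The displayed formula has polynomial size and a bounded number of variables, so $N$ has polynomially many bits by Theorem~\ref{th.reals}. For each $n\le N$, repeated squaring of $\vect M$, with new variables for the intermediate matrices, expresses $u_n(\vect c)>0$ or $u_n(\vect c)\ne0$ by an existential sentence of polynomial size. We decide these sentences one after another, reusing the same polynomial space. This proves item (2) and completes the proof of Theorem~\ref{th.dec}. \qed

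\section{Conclusion}
\label{sec:conclusion}

Both theorems come from viewing the $n$th term as a linear form $\vect y_n$ on the input space. For hardness, a small tangent ball loses less than the margin already present in the sequences of \cite{OWlow}. For decidability, the rescaled forms accumulate on a compact set that avoids $\vect 0$ and has a short description.

Our construction makes either the centre or the radius of the hard balls rational. It makes both rational when $\|\vect g\|\in\mathbb Q$, and we do not know whether both can be made rational at order 6 in general. The $\pspace$ bound for $\exists$-robust Skolem and positivity still requires bounded order, as in \cite{ABGV}.

\begin{thebibliography}{99}

\bibitem{ABGV}
S.~Akshay, H.~Bazille, B.~Genest and M.~Vahanwala.
On robustness for the Skolem, Positivity and Ultimate Positivity problems.
\emph{Logical Methods in Computer Science} 20(2):11, 2024. arXiv:2211.02365. Conference version in STACS 2022.

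\bibitem{Canny}
J.~Canny.
Some algebraic and geometric computations in PSPACE.
In \emph{STOC}, 1988.

\bibitem{Cassels}
J.~W.~S.~Cassels.
\emph{An Introduction to Diophantine Approximation}.
Cambridge University Press, 1957.

\bibitem{DCosta}
J.~D'Costa, T.~Karimov, R.~Majumdar, J.~Ouaknine, M.~Salamati and J.~Worrell.
The pseudo-reachability problem for diagonalisable linear dynamical systems.
In \emph{MFCS}, 2022. Extended version: arXiv:2204.12253.

\bibitem{EPSW}
G.~Everest, A.~van der Poorten, I.~Shparlinski and T.~Ward.
\emph{Recurrence Sequences}.
American Mathematical Society, 2003.

\bibitem{Kar}
T.~Karimov.
Verification of linear dynamical systems via o-minimality of the real numbers.
In \emph{ICALP}, 2025. arXiv:2410.13053.

\bibitem{Masser}
D.~W.~Masser.
Linear relations on algebraic groups.
In \emph{New Advances in Transcendence Theory}, Cambridge University Press, 1988.

\bibitem{OWlow}
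J.~Ouaknine and J.~Worrell.
Positivity problems for low-order linear recurrence sequences.
In \emph{SODA}, 2014. arXiv:1307.2779.

\bibitem{OWult}
J.~Ouaknine and J.~Worrell.
Ultimate Positivity is decidable for simple linear recurrence sequences.
In \emph{ICALP}, 2014. arXiv:1309.1914.

\bibitem{Renegar}
J.~Renegar.
On the computational complexity and geometry of the first-order theory of the reals, Parts I--III.
\emph{Journal of Symbolic Computation} 13(3):255--352, 1992.

\bibitem{Vah}
M.~Vahanwala.
Robust positivity problems for linear recurrence sequences: the frontiers of decidability for explicitly given neighbourhoods.
In \emph{FSTTCS}, 2023. arXiv:2305.04870.

\end{thebibliography}

\end{document}
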